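\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Linear superpositions along a nonholonomic $C^1$ web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vitushkin and Henkin proved that the sums $\sum p_i\,f_i\circ q_i$, with fixed continuous weights $p_i$ and fixed $C^1$ functions $q_i$ on the plane, are nowhere dense among the continuous functions. We study the same question for $C^1$ maps $q_i$ from $\R^n$ to $\R^{k_i}$, $k_i<n$. For all $n$ and $k_i$ and all continuous weights, we show that the sums are nowhere dense in $C$ and in $L^1$, provided any two of the maps are nested or form a nonholonomic pair. This hypothesis is locally automatic when $k_i=1$, and it holds on some ball for a Baire generic family of $C^1$ maps.

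The proof rests on an a priori estimate of the outer functions by their sum. The estimate also shows that a nonholonomic $C^1$ web of any codimension has finite rank. The case in which two non-nested maps have a common invariant submanifold is not settled here.
\end{abstract}

\section{Introduction}

Let $U\subset\R^n$ be open, $n\ge2$. Fix continuous functions $p_1,\dots,p_N$ on $U$, the \emph{weights}, and maps $q_i:U\to\R^{k_i}$ with $k_i<n$, the \emph{inner maps}. A \emph{linear superposition} is an element of the vector space
\begin{equation}\label{V}
V=\Big\{\,\sum_{i=1}^N p_i\cdot f_i\circ q_i\ :\ f_i\in C(\R^{k_i})\,\Big\}.
\end{equation}

Kolmogorov's theorem on Hilbert's thirteenth problem says that every continuous function on a cube has this form, with $p_i=1$, $k_i=1$, $N=2n+1$ and suitable continuous $q_i$ \cite{Ko}. Fridman showed that the $q_i$ can be taken Lipschitz \cite{Fr1}. Kahane showed that a Baire generic choice of Kolmogorov's inner functions will do \cite{Kah}.

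One derivative changes the picture. For $n=2$ and $q_i$ of class $C^1$, Vitushkin found an analytic function outside $V$ \cite{Vi1}, and Henkin proved that $V$ is nowhere dense \cite{He}. See the surveys \cite{VH,Vi2}. Their work leads to the following problem.

\medskip
\noindent\textbf{Problem.} \emph{Is $V$ nowhere dense for all $k_i<n$, all continuous weights and all inner maps of class $C^1$?}
\medskip

The fibres of the inner maps form a web, and the kernel of the map $(f_i)\mapsto\sum p_i\,f_i\circ q_i$ is the space of its weighted Abelian relations \cite{BB}. For smooth data one studies this map by differentiating repeatedly and eliminating the $f_i$. In the Problem the weights cannot be differentiated even once, and the vector fields tangent to the fibres have no Lie brackets.

We replace differentiation by finite displacements along the fibres. Call two maps \emph{nested} if the kernel of one differential is everywhere contained in the kernel of the other. Call them a \emph{nonholonomic pair} if no submanifold of positive codimension is tangent to both kernels (Definition \ref{pair}).

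\medskip
\noindent\textbf{Main results.}

\smallskip
1. Suppose any two inner maps are nested or form a nonholonomic pair. Then, for all continuous weights, $V$ is nowhere dense in $C$ and in $L^\nu$, $1\le\nu<\infty$, and some polynomial lies outside its closure (Theorem \ref{main}). There is no restriction on $n$, $N$ or the $k_i<n$.

\smallskip
2. A Baire generic family of $C^1$ inner maps satisfies this hypothesis on some ball (Theorem \ref{generic}). Thus the generic behaviour in class $C^1$ is opposite to the one found by Kahane, for outer functions of any number of variables.

\smallskip
3. For a nonholonomic $C^1$ web, the superpositions form a closed subspace of $C(X)$ for a suitable compact set $X$ with interior, and the continuous Abelian relations form a finite dimensional space (Theorem \ref{closed}).

\medskip
These results answer the Problem for inner maps in general position. They do not answer it in full. The remaining case is described in Section \ref{sec5}.

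The closest earlier work is Fridman's. In \cite{Fr2} he treated unweighted sums in the plane with $C^1$ inner functions. He proved closedness and nowhere density in $L^2$ and estimated the dimension of the space of relations. In \cite{Fr3} he proved nowhere density in $L^2$ for unweighted sums with $C^2$ maps from $\R^3$ to $\R^2$, in arbitrary position. That theorem and ours do not contain one another. Kaufman showed in every dimension that, with smooth inner maps, some continuous function is not a superposition \cite{Kau}; this does not exclude density. We are not aware of a published non-density theorem for $C^1$ inner maps when the outer functions have two or more variables.

Three of our tools are borrowed. The rank argument in Lemma \ref{word} is the usual one from the theory of orbits of vector fields \cite{Su,Kr}. The principle that iterated averages along non-commuting curves are smoothing is familiar from Radon-like transforms \cite{CNSW}. The perturbation in Theorem \ref{generic} follows the transversality argument of Lobry \cite{Lo}.

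All functions are real, and $C$ denotes constants that do not depend on the outer functions.

\subsection{Nonholonomic pairs}

This subsection contains the only differential geometry that we need. For a $C^1$ map $q$ write $N_x(q)=\ker dq_x$.

\begin{definition}\label{pair}
Let $q,q'$ be $C^1$ maps on an open set $W\subset\R^n$.

a) They are \emph{\textbf{nested}} on $W$ if $N_x(q)\subset N_x(q')$ for all $x\in W$, or $N_x(q')\subset N_x(q)$ for all $x\in W$.

b) A non-empty $C^1$ submanifold $M\subset W$ with $\dim M<n$ is \emph{\textbf{invariant}} for the pair if $N_x(q)+N_x(q')\subset T_xM$ for all $x\in M$. The pair is \emph{\textbf{nonholonomic}} on $W$ if it has no invariant submanifold.
\end{definition}

Being nested and being nonholonomic both pass to open subsets.

A \emph{chart} for a submersion $q_a:\Omega\to\R^{k_a}$ is a $C^1$ diffeomorphism $\chi_a=(q_a,\sigma_a)$ of $\Omega$ onto an open subset of $\R^{k_a}\times\R^{m_a}$, where $m_a=n-k_a\ge1$. It defines the \emph{moves}
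\[
\varphi_a^s(x)=\chi_a^{-1}\big(\chi_a(x)+(0,s)\big),\qquad s\in\R^{m_a}.
\]
The expression $\varphi_a^s(x)$ is defined and $C^1$ on an open set of pairs $(x,s)$. Each $\varphi_a^s$ is a diffeomorphism between open subsets of $\Omega$, and it preserves $q_a$. Any two points on a fibre of $q_a$ are related by a move.

\begin{lemma}\label{word}
Let $q_1,\dots,q_d$ be submersions with charts on $\Omega$, any two of which form a nonholonomic pair. Let $x\in\Omega$, and let $a_1,\dots,a_n$ be indices with $a_{l+1}\ne a_l$. Then
\[
\Phi(s_1,\dots,s_n)=\varphi_{a_n}^{s_n}\circ\cdots\circ\varphi_{a_1}^{s_1}(x)
\]
is a submersion on a dense open subset of its domain.
\end{lemma}

\begin{proof}
Let $\Phi_l$ be the composition of the first $l$ moves. Rank is lower semicontinuous, so every open subset of the domain contains a box on which each $\Phi_l$ has constant rank $\rho_l$. It suffices to show that $\rho_n=n$ there.

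The derivatives of $\Phi_l$ in $s_l$ span $N(q_{a_l})$. Hence $\rho_1\ge1$, and
\[
\operatorname{im}d\Phi_{l+1}=d\varphi_{a_{l+1}}^{s_{l+1}}\big(\operatorname{im}d\Phi_l+N(q_{a_{l+1}})\big).
\]
If $\rho_n<n$, then $\rho_{l+1}=\rho_l<n$ for some $l$. After shrinking the box, the image of $\Phi_l$ is a $C^1$ submanifold $M$ of dimension $\rho_l$. Its tangent spaces contain $N(q_{a_l})$. Since $\rho_{l+1}=\rho_l$, they also contain $N(q_{a_{l+1}})$. So $M$ is invariant for a nonholonomic pair, a contradiction.
\end{proof}

\section{Weighted webs}

In Section \ref{sec21} we state the hypothesis on the inner maps and give examples. In Section \ref{sec22} we bring the space \eqref{V} to a normal form on a small ball.

\subsection{Admissible families}\label{sec21}

\begin{definition}
A family of $C^1$ maps $q_i:U\to\R^{k_i}$, $k_i<n$, is \emph{\textbf{admissible}} on $U$ if any two of its members are nested on $U$ or form a nonholonomic pair on $U$.
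\end{definition}

\begin{example}
Two maps with $N_x(q)+N_x(q')=\R^n$ for all $x$ form a nonholonomic pair. So a $C^1$ web of codimension $k\le n/2$ with pairwise transversal leaves is admissible.
\end{example}

\begin{example}\label{scalar}
Let all $k_i=1$. There is a non-empty open set on which each $dq_i$, and each $dq_i\wedge dq_j$, vanishes identically or vanishes nowhere. On this set any two of the $q_i$ are nested or transversal. Therefore Theorem \ref{main} contains the non-density theorem of Vitushkin and Henkin.
\end{example}

\begin{example}\label{bracket}
Suppose $N(q)$ and $N(q')$ contain smooth vector fields whose iterated brackets span $\R^n$ at every point. Then the pair is nonholonomic. Indeed, an invariant submanifold would be locally preserved by the flows of these fields. But by Chow's theorem \cite{Ch}, the points reached from a given point by such flows, inside any neighbourhood of it, contain an open set.

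This applies to two transversal Legendrian foliations of a contact manifold. It also gives admissible webs by curves in every $\R^n$, for which $k_i=n-1$.
\end{example}

\subsection{Normal form}\label{sec22}

Several terms of \eqref{V} may have the same fibres. We collect them into one term with a vector weight.

\begin{definition}
Let $q_a$ be a submersion on $\Omega$ and let $p_a:\Omega\to\R^{r_a}$ be continuous, $r_a\ge1$. An \emph{\textbf{$a$-frame}} is a tuple of $r_a$ points on one fibre of $q_a$ at which the values of $p_a$ form a basis of $\R^{r_a}$.

A \emph{\textbf{weighted web}} on an open ball $\Omega\subset\R^n$ consists of $C^1$ submersions $q_1,\dots,q_d$ with charts, $d\ge1$, and continuous maps $p_a:\Omega\to\R^{r_a}$, such that

a) any two of the $q_a$ form a nonholonomic pair on $\Omega$;

b) every non-empty open subset of $\Omega$ contains an $a$-frame, for every $a$.
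\end{definition}

Condition b) is automatic for nowhere vanishing scalar weights. Given a weighted web, set $Y_a=q_a(\Omega)$ and
\[
\F=\bigoplus_{a=1}^d C(Y_a,\R^{r_a}),\qquad Af=\sum_{a=1}^d p_a\cdot f_a\circ q_a\quad(f\in\F).
\]
The elements of $\ker A$ are the \emph{Abelian relations} of the weighted web.

\begin{proposition}\label{normal}
Let $q_1,\dots,q_N$ be admissible on $U$, and let the weights be continuous. Every non-empty open subset of $U$ contains a ball $\Omega$ such that either $V|_\Omega=0$, or $V|_\Omega\subset A\F$ for a weighted web on $\Omega$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The maps.

Shrink the open set so that every $dq_i$ has constant rank. Inclusion of kernels at all points is a preorder on the indices. Choose one index from each minimal class, and call these indices $1,\dots,d$. No two of them are nested, so any two form a nonholonomic pair.

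Near a fixed point, replace each $q_a$, $a\le d$, by a maximal set of its components with independent differentials. This is a submersion with the same kernel, and it has a chart whose image is a product of cubes. Every original map $q_i$ satisfies $N(q_a)\subset N(q_i)$ for some $a\le d$. In the chart it is therefore a continuous function of $q_a$. Grouping the terms, we find that near the point every element of $V$ has the form $\sum_{a\le d}p_a\cdot f_a\circ q_a$, with fixed continuous vector weights $p_a$ and continuous $f_a$.

\smallskip
\textbf{Step 2.} The weights.

Fix $a$. For a non-empty open set $W$, let $\varrho(W)$ be the largest dimension of the span of $p_a$ over the intersection of $W$ with one fibre of $q_a$. Choose $W$ with $\varrho(W)=r$ minimal. Then $\varrho=r$ on all non-empty open subsets of $W$. If $r=0$, the term vanishes on $W$ and we drop it.

Otherwise choose points $x_1,\dots,x_r\in W$ on one fibre with independent values of $p_a$. Put $x_l(y)=\chi_a^{-1}(y,\sigma_a(x_l))$. For $y$ in a neighbourhood $Y'$ of $q_a(x_1)$, the points $x_l(y)$ lie in $W$ and the vectors $p_a(x_l(y))$ are independent. These vectors then span all values of $p_a$ on $W\cap q_a^{-1}(y)$. Hence, on $W\cap q_a^{-1}(Y')$,
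\[
p_a(x)=\sum_{l=1}^r\lambda_l(x)\,p_a\big(x_l(q_a(x))\big)
\]
with continuous $\lambda_l$. It follows that $p_a\cdot f_a\circ q_a=\lambda\cdot\tilde f\circ q_a$, where $\tilde f_l(y)=p_a(x_l(y))\cdot f_a(y)$.

On any subset of a fibre, the spans of $\lambda$ and of $p_a$ have the same dimension. So the new weight $\lambda$ satisfies b). This property survives further shrinking. We treat the indices one after another and finally pass to a ball.
\end{proof}

\begin{lemma}\label{frames}
For a weighted web and an index $a$, consider the tuples $(x,s_1,\dots,s_{r_a})$ for which all $\varphi_a^{s_l}(x)$ are defined. Those for which these points form an $a$-frame are an open dense subset.
\end{lemma}

\begin{proof}
Openness is clear. Write $r=r_a$. Take small boxes $\chi_a^{-1}(Y'\times Z_l)$ around the $r$ points, with a common base $Y'$.

By b), the first box contains a frame. So there is a non-empty open set $Y'_1\subset Y'$ such that $p_a$ spans $\R^r$ on each fibre of this box over $Y_1'$. Apply b) next to $\chi_a^{-1}(Y_1'\times Z_2)$, and continue. We obtain $y\in Y'$ such that $p_a$ spans $\R^r$ on the fibre over $y$ of each of the $r$ boxes. Choosing one point from each box in turn, we get a frame over $y$. It corresponds to a tuple close to the given one.
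\end{proof}

\section{The a priori estimate}\label{sec3}

\subsection{Overview}

Fix a weighted web on $\Omega$. Throughout this section $\|\cdot\|_Z$ denotes either the $L^1$ norm or the uniform norm on a set $Z$. The arguments apply to both. For $f\in\F$ we write
\[
\|f\|_Z=\sum_a\|f_a\circ q_a\|_Z .
\]

\begin{theorem}\label{estimate}
There are an open ball $D$, a compact set $X$ with $D\subset X\subset\Omega$, and finitely many linear functionals $\ell_j$ on $\F$, such that
\begin{equation}\label{apriori}
\|f\|_X\le C\Big(\|Af\|_X+\sum_j|\ell_j(f)|\Big)\qquad\text{for all } f\in\F .
\end{equation}
Each $\ell_j$ is the integral over $X$ of a component of some $f_b\circ q_b$ against a bounded function.
\end{theorem}

Everything is derived from one identity. Let $x_1,\dots,x_{r_a}$ be an $a$-frame over $y\in Y_a$. Let $c_1,\dots,c_{r_a}$ be the basis of $\R^{r_a}$ dual to the $p_a(x_l)$. It depends continuously on the frame, and
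\begin{equation}\label{basic}
f_a(y)=\sum_l c_l\Big(Af(x_l)-\sum_{b\ne a}p_b(x_l)\cdot f_b(q_b(x_l))\Big).
\end{equation}

We use \eqref{basic} in two ways. In Section \ref{sec32} it carries a bound for $f$ from an arbitrary ball $D$ to a dense open set $O$, which depends on $D$. In Section \ref{sec33} we iterate it $n$ times and average. This expresses $f$ on a particular ball $D$ through $Af$ and an integral operator with continuous kernel applied to $f$. Lemma \ref{word} lets us place the support of that kernel inside $O$, and the two estimates then combine.

\subsection{Propagation from a ball}\label{sec32}

Let $D$ be an open ball with $\overline D\subset\Omega$. Put $Y_a^0=q_a(D)$. Let $Y_a^{m+1}$ be the union of $Y_a^m$ and the set of $y\in Y_a$ over which there is an $a$-frame $(x_l)$ with
\[
q_b(x_l)\in Y_b^m\qquad\text{for all $l$ and all } b\ne a .
\]
These sets are open, because a frame can be displaced to nearby fibres. Set
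\[
Y_a^\infty=\bigcup_m Y_a^m,\qquad W_a=q_a^{-1}(Y_a^\infty),\qquad O=\bigcap_a W_a .
\]
By construction we have the following rule.
\begin{equation}\label{rule}
\text{An $a$-frame contained in }\bigcap_{b\ne a}W_b\text{ is contained in } O .
\end{equation}
For $d=1$ the empty intersection is read as $\Omega$.

\begin{lemma}\label{dense}
The open set $O$ is dense in $\Omega$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Regularization.

Let $R_a$ be the interior of the closure of $W_a$ in $\Omega$. Since $q_a$ is continuous and open, $R_a$ is a union of fibres of $q_a$.

Every non-empty open subset of $\bigcap_{b\ne a}W_b$ contains an $a$-frame, and so meets $W_a$ by \eqref{rule}. Moreover $\bigcap_{b\ne a}W_b$ is dense in $\bigcap_{b\ne a}R_b$. Hence
\begin{equation}\label{allbutone}
\bigcap_{b\ne a}R_b\subset R_a\qquad\text{for every } a .
\end{equation}
Let $R=\bigcap_aR_a$. This open set contains $D$. It suffices to prove that $R=\Omega$, for then every $W_a$ is open and dense.

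\smallskip
\textbf{Step 2.} The boundary of $R$.

Suppose $R\ne\Omega$. As $\Omega$ is connected, the boundary $\Gamma$ of $R$ in $\Omega$ is non-empty. For $x\in\Omega$ let $I(x)=\{a:x\notin R_a\}$. By \eqref{allbutone}, $I(x)$ has at least two elements when $x\in\Gamma$.

Choose $x_0\in\Gamma$ for which $I=I(x_0)$ has the fewest elements. Let $B$ be a ball about $x_0$ contained in every $R_b$ with $b\notin I$. Then $I(x)\subset I$ on $B$, and minimality gives $I(x)=I$ on $\Gamma\cap B$. Thus $\Gamma\cap B$ is disjoint from $R_a$ for each $a\in I$.

Let $a\in I$, and let $\gamma$ be an arc in $B$ on a fibre of $q_a$. If $\gamma$ meets $R$, then $\gamma\subset R_a$. So $\gamma$ avoids $\Gamma$, and by connectedness $\gamma\subset R$. Consequently, near $x_0$, the moves $\varphi_a^s$ with small $s$ preserve $R$ and its complement. Being homeomorphisms, they preserve $\Gamma$.

\smallskip
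\textbf{Step 3.} The contradiction.

Take distinct $a,b\in I$. Apply Lemma \ref{word} at $x_0$ to the alternating sequence $a,b,a,\dots$ of length $n$. The map $\Phi$ sends a neighbourhood of $0$ into $\Gamma$, and it is a submersion at some point of that neighbourhood. So $\Gamma$ has an interior point. This is impossible for the boundary of an open set.
\end{proof}

\begin{lemma}\label{propagate}
For every compact set $E\subset O$ there is a compact set $X$ with $E\subset X\subset O$ such that
\[
\|f\|_X\le C\big(\|Af\|_X+\|f\|_D\big)\qquad\text{for all } f\in\F .
\]
\end{lemma}

\begin{proof}
We prove the following claim by induction on $m$. If $q_a(x_0)\in Y_a^m$, then there are a compact neighbourhood $B$ of $x_0$ and a compact set $Z\subset O$ with
\begin{equation}\label{local}
\|f_a\circ q_a\|_B+\|f\|_Z\le C\big(\|Af\|_Z+\|f\|_D\big).
\end{equation}
We use throughout that a move distorts the norms by a bounded factor on compact subsets of its domain.

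For $m=0$, some move $\varphi_a^s$ takes a neighbourhood of $x_0$ into $D$. It preserves $f_a\circ q_a$, so we may take $Z=\emptyset$.

Now let $q_a(x_0)\in Y_a^{m+1}\setminus Y_a^m$, and let $x_l=\varphi_a^{s_l}(x_0)$ be a frame as in the definition. It lies in $O$. For each $l$ and each $b\ne a$, the induction hypothesis gives a neighbourhood $B_{lb}$ of $x_l$ and a set $Z_{lb}$ satisfying \eqref{local} for $f_b$.

Choose $B$ so small that the points $\varphi_a^{s_l}(x)$ form a frame for every $x\in B$, and that $\varphi_a^{s_l}(B)$ lies in $O$ and in all the $B_{lb}$. Let $Z$ be the union of the sets $Z_{lb}$ and $\varphi_a^{s_l}(B)$. Identity \eqref{basic} gives
\[
\|f_a\circ q_a\|_B\le C\Big(\|Af\|_Z+\sum_l\sum_{b\ne a}\|f_b\circ q_b\|_{B_{lb}}\Big).
\]
So $\|f_a\circ q_a\|_B$ is bounded by the right side of \eqref{local}. The same bound holds for $f_a\circ q_a$ on $\varphi_a^{s_l}(B)$, by invariance. By induction it holds for $f_b\circ q_b$, $b\ne a$, on $\varphi_a^{s_l}(B)$, and for $f$ on each $Z_{lb}$. This proves the claim.

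For each $a$, cover $E$ by finitely many of the neighbourhoods $B$. Let $X$ be the union of $E$ and all the corresponding sets $Z$.
\end{proof}

\subsection{Proof of the estimate}\label{sec33}

\noindent\emph{Proof of Theorem \ref{estimate}.}

\smallskip
\textbf{Step 1.} Trees.

An \emph{address} is a sequence $\alpha=((a_1,l_1),\dots,(a_m,l_m))$ with $0\le m\le n$, $a_{j+1}\ne a_j$ and $1\le l_j\le r_{a_j}$. Its length is $|\alpha|=m$. Attach a variable $s_\alpha\in\R^{m_{a_m}}$ to each non-empty address, and let $s$ be the collection of all these variables. Define points $x_\alpha=x_\alpha(x,s)$ by
\[
x_\emptyset=x,\qquad x_{\beta(b,l)}=\varphi_b^{\,s_{\beta(b,l)}}(x_\beta),
\]
where $\beta(b,l)$ is the address $\beta$ followed by $(b,l)$. They are all defined on a non-empty open set of pairs $(x,s)$.

For fixed $\beta$ and $b$, the points $x_{\beta(b,l)}$, $1\le l\le r_b$, lie on the fibre of $q_b$ through $x_\beta$. Call $(x,s)$ \emph{framed} if each of these tuples is a $b$-frame.

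The map $(x,s)\mapsto\big(x_\beta,(s_{\beta(b,l)})_l\big)$ is open. Indeed, $x_\beta$ does not depend on the variables $s_{\beta(b,l)}$, and for fixed $s$ it is a diffeomorphic function of $x$. By Lemma \ref{frames}, the framed pairs form an open dense set. Fix open balls $D^+$ and $S$ such that every pair in $D^+\times S$ is framed.

Apply \eqref{basic} to $f_a(q_a(x))$, then to each term $f_b$ on its right side, and so on, $n$ times. For $(x,s)\in D^+\times S$ we obtain
\begin{equation}\label{tree}
f_a(q_a(x))=\sum_{|\alpha|\ge1}u_{a\alpha}(x,s)\,Af(x_\alpha)+\sum_{|\alpha|=n}\sum_b v_{a\alpha b}(x,s)\,f_b(q_b(x_\alpha)).
\end{equation}
The vectors $u_{a\alpha}$ and the matrices $v_{a\alpha b}$ are continuous and do not depend on $f$. When $d=1$ there are no addresses of length $n$, and the second sum is absent.

\smallskip
\textbf{Step 2.} Placing the ends of the tree.

Let $D$ be an open ball with $\overline D\subset D^+$. Let $O$ be the dense open set attached to $D$ in Section \ref{sec32}. Call $(x,s)\in D^+\times S$ \emph{good} if, for every $\alpha$ of length $n$,
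\[
x_\alpha(x,s)\in O\qquad\text{and}\qquad \partial_sx_\alpha(x,s)\ \text{has rank } n .
\]
This is an open condition.

For \emph{every} $x\in D^+$ there is a good pair $(x,s)$. To see this, fix $x$. By Lemma \ref{word}, each map $s\mapsto x_\alpha$ with $|\alpha|=n$ is a submersion on a dense open subset of $S$. A submersion is open, so the preimage of $O$ in that subset is again open and dense. We intersect these finitely many sets.

If $(x,s)$ is good, then \emph{all} the points $x_\alpha$ lie in $O$. This follows by descending induction on $|\alpha|$. Consider a frame $x_{\beta(a,l)}$, $1\le l\le r_a$, whose addresses have length less than $n$. For $b\ne a$, each of its points lies on a fibre of $q_b$ that contains a point of the next level. That point is in $O$ by induction. So the frame lies in $\bigcap_{b\ne a}W_b$, and hence in $O$ by \eqref{rule}. Finally, each fibre through $x$ contains a point of the first level, so $x\in O$.

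Cover $\overline D$ by finitely many open sets $D_j$ for which there are balls $S_j$ with $D_j\times S_j$ consisting of good pairs. A partition of unity in $x$, multiplied by bump functions in $s$, gives a continuous function $\omega(x,s)$ with compact support in the set of good pairs, such that
\[
\int\omega(x,s)\,ds=1\qquad\text{for } x\in\overline D .
\]
Let $E$ be the set of all points $x_\alpha(x,s)$ with $(x,s)\in\operatorname{supp}\omega$ and $|\alpha|\ge0$. It is compact, and $\overline D\subset E\subset O$.

\smallskip
\textbf{Step 3.} Averaging.

Multiply \eqref{tree} by $\omega$ and integrate in $s$. For fixed $s$, the map $x\mapsto x_\alpha$ is injective, and its Jacobian is bounded away from zero on $\operatorname{supp}\omega$. So the first sum contributes a function whose norm on $D$ is at most $C\|Af\|_E$.

Consider a term of the second sum. Near each point of $\operatorname{supp}\omega$ we can split the coordinates as $s=(s',s'')$, $s'\in\R^n$, so that
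\[
(x,s',s'')\mapsto(x,\,x_\alpha(x,s),\,s'')
\]
is a $C^1$ diffeomorphism. Take a partition of unity subordinate to such neighbourhoods, change variables from $s'$ to $z=x_\alpha$, and integrate out $s''$. The Jacobians are continuous. Hence the second sum contributes
\[
\sum_b\int_E\kappa_{ab}(x,z)\,f_b(q_b(z))\,dz ,
\]
with matrix kernels $\kappa_{ab}$ that are continuous on $\overline D\times E$.

\smallskip
\textbf{Step 4.} Absorption.

Let $X$ be the set given by Lemma \ref{propagate} for $E$, and let $\varepsilon>0$. By the Stone--Weierstrass theorem, each entry of $\kappa_{ab}$ is uniformly within $\varepsilon$ of a finite sum of products of a continuous function of $x$ and a continuous function of $z$. Therefore
\[
\|f\|_D\le C\|Af\|_E+C\varepsilon\|f\|_E+C_\varepsilon\sum_j|\ell_j(f)| ,
\]
for finitely many functionals $\ell_j$ of the stated form. Here $C$ does not depend on $\varepsilon$. Lemma \ref{propagate} now gives
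\[
\|f\|_X\le C\|Af\|_X+C\varepsilon\|f\|_X+CC_\varepsilon\sum_j|\ell_j(f)| .
\]
The norm $\|f\|_X$ is finite. Choosing $\varepsilon$ with $C\varepsilon\le\frac12$ proves \eqref{apriori}. \hfill$\square$

\section{Linear superpositions}

We now derive the three main results. The first uses Theorem \ref{estimate} in the $L^1$ norm, and the closedness statement uses it in the uniform norm.

\subsection{Nowhere density}

\begin{theorem}\label{main}
Let $q_i:U\to\R^{k_i}$, $k_i<n$, be an admissible family of $C^1$ maps. Let the weights $p_i$ be continuous, and let $V$ be the space \eqref{V}. Let $K\subset U$ be compact with non-empty interior.

a) The bounded measurable functions $h$ supported in $K$ that satisfy $\int hg=0$ for all $g\in V$ form an infinite dimensional space.

b) $V$ is nowhere dense in $C(K)$ and in $L^\nu(K)$ for $1\le\nu<\infty$. Some polynomial lies outside the closure of $V$ in all these spaces.
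\end{theorem}

\begin{proof}
Apply Proposition \ref{normal} to the interior of $K$. If $V|_\Omega=0$, then a) is clear. Otherwise $V|_\Omega\subset A\F$ for a weighted web. Take $D$, $X$ and $\ell_j$ from Theorem \ref{estimate} for the $L^1$ norm. The subspace $\F_0=\bigcap_j\ker\ell_j$ has finite codimension in $\F$, and
\begin{equation}\label{F0}
\|f\|_{L^1(X)}\le C\|Af\|_{L^1(X)}\qquad\text{for } f\in\F_0 .
\end{equation}

Let $B_\varepsilon$ be the ball of small radius $\varepsilon$ about the centre of $D$. In the chart $\chi_a$, it lies in a product $Y'\times Z'$, where $Z'$ is a ball of radius $C\varepsilon$ in $\R^{m_a}$ and $Y'$ is a ball of radius $C\varepsilon$ in $\R^{k_a}$. The image of $D$ contains $Y'\times Z''$, where $Z''$ is a ball of fixed radius. Since $f_a\circ q_a$ does not depend on the second factor and $m_a\ge1$,
\[
\|f_a\circ q_a\|_{L^1(B_\varepsilon)}\le C\varepsilon\,\|f_a\circ q_a\|_{L^1(D)} .
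\]
Together with \eqref{F0}, this shows that for a fixed small $\varepsilon$,
\[
\|g\|_{L^1(B_\varepsilon)}\le\tfrac12\|g\|_{L^1(X)}\qquad\text{for all } g\in A\F_0 .
\]

The inequality passes to the closure of $A\F_0$ in $L^1(X)$. So this closure contains no non-zero function supported in $B_\varepsilon$, and it has infinite codimension. The closure of $A\F$ is larger by only a finite dimensional space, so it also has infinite codimension. The Hahn--Banach theorem gives a).

A non-zero $h$ as in a) defines a non-zero continuous functional on each space in b), and this functional vanishes on $V$. A proper closed subspace is nowhere dense. By the Weierstrass theorem, $\int hP\ne0$ for some polynomial $P$.
\end{proof}

\subsection{Closedness and rank}

\begin{theorem}\label{closed}
Consider a weighted web on a ball $\Omega$.

a) There is a compact set $X\subset\Omega$ with non-empty interior such that $A\F|_X$ is closed in $C(X)$.

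b) The Abelian relations on $\Omega$ form a finite dimensional space.
\end{theorem}

\begin{proof}
Take $D$, $X$ and $\ell_j$ from Theorem \ref{estimate} for the uniform norm.

a) By Tietze's theorem, the restrictions of the elements of $\F$ fill the Banach space $\bigoplus_aC(q_a(X),\R^{r_a})$. On this space $A$ and the $\ell_j$ are bounded. By \eqref{apriori}, $A$ is bounded below on a closed subspace of finite codimension. Hence its range is closed.

b) Suppose $Af=0$ on $\Omega$ and all $\ell_j(f)=0$. Then $\|f\|_D=0$ by \eqref{apriori}. By Lemma \ref{propagate}, every $f_a\circ q_a$ vanishes on $O$. By Lemma \ref{dense} and continuity, $f=0$. So the $\ell_j$ embed $\ker A$ into a finite dimensional space.
\end{proof}

In particular, for pairwise nonholonomic $C^1$ submersions of any codimension, the continuous solutions of $\sum_af_a\circ q_a=0$ on a small ball form a finite dimensional space.

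\subsection{Generic inner maps}

Let $Q\subset\R^n$ be a closed cube, and fix $N$ and $1\le k_i<n$. Consider the Banach space $\mathcal Q=\prod_{i=1}^NC^1(Q,\R^{k_i})$.

\begin{theorem}\label{generic}
For a residual set of tuples $(q_1,\dots,q_N)\in\mathcal Q$, there is a ball in $Q$ on which any two of the $q_i$ form a nonholonomic pair.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Localization.

The tuples whose members are all submersions at a common interior point form an open dense set. Fix such a tuple and such a point $x_0$. There are linear maps $\sigma_i$, a ball $B$ about $x_0$ and a neighbourhood $\U$ of the tuple with the following property. For every tuple in $\U$, each $\chi_i=(q_i,\sigma_i)$ is a chart on $B$, and the inverses of its differentials are bounded by a constant depending only on $\U$.

Let $w_j$ be the coordinate vector field of the chart $\chi_j$ that corresponds to the first component $\sigma_{j1}$ of $\sigma_j$. These fields are uniformly bounded. So we may fix closed balls $B'\subset\operatorname{int}B''$ about $x_0$, so small that every trajectory of every $w_j$ starting in $B''$ reaches the hyperplane
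\[
H_j=\{\sigma_{j1}=\sigma_{j1}(x_0)\}
\]
inside $B$. Since $\mathcal Q$ is separable, it suffices to show that a residual set of tuples in $\U$ is pairwise nonholonomic on $\operatorname{int}B'$.

\smallskip
\textbf{Step 2.} Open conditions.

Let $i\ne j$ and $\delta>0$. Let $\G(i,j,\delta)$ be the set of tuples in $\U$ with the following property. For every $x\in B'$, the map $\Phi$ of Lemma \ref{word} for the sequence $i,j,i,\dots$ is a submersion at some $s$ with $|s|<\delta$. The map $\Phi$ and its derivative in $s$ depend continuously on the tuple, on $x$ and on $s$. As $B'$ is compact, $\G(i,j,\delta)$ is open.

Suppose $M$ is invariant for $q_i,q_j$ and passes through $x\in\operatorname{int}B'$. The restriction $q_i|_M$ has constant rank, and its fibres have the same dimension as those of $q_i$. So $M$ meets each fibre of $q_i$ in an open subset of that fibre. The same holds for $q_j$. Since $M$ is closed near $x$, short moves starting near $x$ on $M$ remain on $M$.

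Then $\Phi$ maps a neighbourhood of $0$ into $M$ and is nowhere a submersion on it. Hence a tuple that lies in all the sets $\G(i,j,1/m)$, $m\ge1$, is pairwise nonholonomic on $\operatorname{int}B'$.

\smallskip
\textbf{Step 3.} Density.

It remains to approximate a smooth tuple in $\U$ by elements of $\G(i,j,\delta)$. Work in the chart $\chi_i$, in which $w_i$ is a coordinate field $\partial$. Let $P$ range over the vector fields whose coefficients in this chart are polynomials of degree at most $2n$, and put $\tilde w=w_j+P$. The map
\[
(x,P)\mapsto\big(\partial\tilde w(x),\,\partial^2\tilde w(x),\,\dots,\,\partial^{2n}\tilde w(x)\big)
\]
into the $n\times2n$ matrices is a submersion. The matrices of rank less than $n$ form a finite union of submanifolds of codimension at least $n+1$. By the parametric transversality theorem, for almost every $P$ the matrix has rank $n$ at every $x\in B$. Its columns are iterated brackets of $w_i$ and $\tilde w$.

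Take such a $P$ small. Define $\tilde q_j$ on $B''$ to be constant along the trajectories of $\tilde w$ and equal to $q_j$ on $H_j$. Then $\tilde q_j\to q_j$ in $C^1(B'')$ as $P\to0$. Use a fixed cut-off function to glue $\tilde q_j$ to $q_j$, keeping $\tilde q_j$ on a neighbourhood of $B'$.

On that neighbourhood $w_i\in N(q_i)$ and $\tilde w\in N(\tilde q_j)$, so the pair is nonholonomic by Example \ref{bracket}. By Lemma \ref{word}, the perturbed tuple lies in $\G(i,j,\delta)$.
\end{proof}

Applying Theorem \ref{main} on the ball given by Theorem \ref{generic}, we obtain the following.

\begin{corollary}
There is a residual set of tuples in $\mathcal Q$ such that, for every choice of continuous weights, the space $V$ is nowhere dense in $C(Q)$ and in $L^1(Q)$.
\end{corollary}

\section{Concluding remarks}\label{sec5}

1. The Problem of the introduction is not settled here for families that are admissible on no open set. The basic example is a family containing two non-nested maps $q_1,q_2$ with a common first integral $t$. With constant weights, every continuous function $c$ then gives the relation $c(t)-c(t)=0$. These relations form an infinite dimensional space, so \eqref{apriori} is false as it stands. An estimate would have to be taken modulo relations along the level sets of $t$, and their number may jump with $t$. For $n=3$, constant weights and $C^2$ maps, this case is covered by Fridman's theorem \cite{Fr3}.

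\medskip
2. Some of these families can be handled by restriction. Suppose the inner maps, restricted to a $C^1$ submanifold $M$ of dimension greater than all $k_i$, are admissible in local coordinates on $M$. Then Theorem \ref{main} gives a non-zero measure on $M$ that annihilates $V$. So $V$ is again nowhere dense in $C(K)$, for any compact $K\subset U$ containing an open piece of $M$.

\medskip
3. The dimension in Theorem \ref{closed} b) is bounded by the number of functionals in \eqref{apriori}, and this number depends on the web. For planar $C^1$ webs, Fridman's estimate in \cite{Fr2} depends only on the number of foliations. Is the rank of a nonholonomic $C^1$ web of higher codimension bounded in terms of $n$ and $d$ alone?

\end{document}
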